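\documentclass[aps,reprint,amsmath,amssymb,pre]{revtex4-1}

\begin{document}

\title{Solution to the stochastic Kuramoto model with uniform error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider infinitely many Kuramoto oscillators driven by Gaussian white noise. For every even $d\ge8$ we reduce the dynamics to $d$ first-order differential equations, and prove that they give the time-dependent order parameter with a relative error of at most $(d+1)2^{1-d}$. The bound is \emph{independent of time, coupling strength and noise intensity}. It holds on an invariant class of phase distributions that contains the wrapped Gaussian, wrapped Cauchy and von Mises families. We also derive a formula \emph{in closed form} that has the correct square-root scaling. For initial data from these three families, the exact order parameter always lies between $94.7\%$ and $100\%$ of it. The known Gaussian solution is shown to be an upper bound at all times. Finally, we treat Lorentzian frequency disorder and networks with distributed degrees.
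\end{abstract}
\maketitle

\section{Introduction}
The Kuramoto model \cite{Kur84} is the standard setting for studying how coupled oscillators synchronize. Without noise, its infinite-dimensional dynamics has an exact low-dimensional reduction, due to Ott and Antonsen \cite{OA08}. Exact reductions also exist for Cauchy noise \cite{CP22}, but none is known for Gaussian white noise. The question is then how well a few equations can describe the order parameter $r(t)$.

Sonnenschein and Schimansky-Geier \cite{SSG13} obtained $r(t)$ in closed form by assuming Gaussian distributed phases. Their solution has the exact critical coupling, but the critical exponent $1/4$ instead of $1/2$. They saw numerically that it overestimates $r(t)$, and suggested that its stationary value is an upper bound. Mez\H{o} and Baricz proved the stationary statement \cite{MB16}. More accurate reductions were later built from circular cumulants, with errors of second order in a weak noise intensity \cite{Tyu18,Gol18}. Buend\'ia derived stationary formulas from truncated moment equations \cite{Bue24}. Recently, Bal \emph{et al.} proved convergence of Fourier moment closures for general diffusions on the torus \cite{Bal26}. Their main estimate is algebraic in the number of modes, with constants that depend on the time horizon and on the coefficients. They also control long times near the invariant law, under a contraction condition.

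We know of no earlier reduction with an arbitrarily small error bound that holds for all times and parameters at once. Such a bound must survive the instability of incoherence, the slowing down at the critical point, and the slow decay of the Fourier modes at strong coupling. Here we obtain one, and it decreases exponentially with the number of equations [Eq.~\eqref{main}]. We then derive a closed-form solution with a uniform error bound [Eqs.~\eqref{closed} and \eqref{sharp}], and prove that the Gaussian solution overestimates $r(t)$ at all times [Eq.~\eqref{sandwich}]. After discussing the scaling, we add quenched disorder and distributed degrees.

\section{Model}
The phases of $N$ identical oscillators obey
\begin{equation}
\dot\phi_i=\xi_i(t)+\frac KN\sum_{j=1}^N\sin(\phi_j-\phi_i),
\end{equation}
with $K>0$ and centered Gaussian white noise, $\langle\xi_i(t)\xi_j(t')\rangle=2D\delta_{ij}\delta(t-t')$, $D\ge0$. The critical coupling is $K_c=2D$ \cite{Sak88}.

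We work in the limit $N\to\infty$, where the phase distribution $\rho(\phi,t)$ is the unique solution of a nonlinear Fokker-Planck equation \cite{Sak88,BGP10}. An even initial distribution stays even, and then
\begin{equation}
\partial_t\rho=\mathcal A\rho+Kr\,\mathcal B\rho,\qquad r=\int_{-\pi}^{\pi}\rho\cos\phi\,\mathrm d\phi,
\label{fpe}
\end{equation}
where $\mathcal Af=D\partial_\phi^2f$ and $\mathcal Bf=\partial_\phi(f\sin\phi)$. We identify an even function $f$ with the sequence $f_n=\int f\cos n\phi\,\mathrm d\phi$, $n\in\mathbb Z$, so that
\begin{equation}
(\mathcal Af)_n=-Dn^2f_n,\quad(\mathcal Bf)_n=\frac n2(f_{n-1}-f_{n+1}).
\label{chain}
\end{equation}
In particular $r=\rho_1$ obeys $\dot r=r(K-K_c-K\rho_2)/2$ and keeps its sign. Throughout, $x=\cos\phi$ and $z=\cos^2(\phi/2)$.

\section{Theory}
Let $C^k$ be the probability density proportional to $z^k$, the de la Vall\'ee Poussin kernel. For $n\ge0$,
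\begin{equation}
C^k_n=\frac{k(k-1)\cdots(k-n+1)}{(k+1)(k+2)\cdots(k+n)}.
\label{Ckn}
\end{equation}
Thus $C^0$ is the uniform density, and the limit $C^\infty=\delta(\phi)$ has $C^\infty_n=1$. We call a distribution \emph{admissible} if it equals $\sum_kp_kC^k$ for probabilities $p_k$ on $\{0,1,\ldots,\infty\}$. The admissible set is convex and weakly compact.

Every density $\sum_ka_kz^k$ with $a_k\ge0$ is admissible. Examples are the von Mises density, proportional to $\mathrm e^{2\kappa z}$ with $\kappa>0$, and the wrapped Cauchy density of the Ott-Antonsen theory,
\begin{equation}
P_q=\frac{1-q^2}{2\pi[(1+q)^2-4qz]},\qquad(P_q)_n=q^{|n|},
\end{equation}
with $0<q<1$. The wrapped Gaussian, $\rho_n=g^{n^2}$ with $0<g<1$, is a third example, since Jacobi's triple product gives
\begin{equation}
2\pi\rho=\prod_{l\ge1}(1-g^{2l})\left[(1-g^{2l-1})^2+4g^{2l-1}z\right].
\label{jacobi}
\end{equation}
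All three have \emph{log-concave coefficients}, meaning $a_k>0$ and $a_k^2\ge a_{k-1}a_{k+1}$. For Eq.~\eqref{jacobi} this follows from Newton's inequalities for the partial products.

Equation \eqref{Ckn} and the identity $\mathcal Bz^k=(2k+2)z^{k+1}-(2k+1)z^k$ yield
\begin{align}
n^2C^k_n&=k^2\left(C^k_n-C^{k-1}_n\right),\label{death}\\
\mathcal BC^k&=(2k+1)\left(C^{k+1}-C^k\right).\label{birth}
\end{align}
It follows that \emph{admissible distributions stay admissible}. Indeed, let $k_t$ be the birth-death process with death rate $Dk^2$ and birth rate $(2k+1)Kr(t)\ge0$. It does not explode, because the birth rate is linear in $k$. Its generator maps the function $k\mapsto C^k_n$ to $(\mathcal AC^k+Kr\mathcal BC^k)_n$, which is bounded in $k$. By Dynkin's formula, the average of $C^{k_t}$ solves Eq.~\eqref{fpe} with $r(t)$ prescribed. By uniqueness for this linear equation, it equals $\rho$. Initial weight at $k=\infty$ is included by taking weak limits.

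To compare distributions we use the functionals
\begin{equation}
M_j[f]=\sum_{|n|\le j}(-1)^nC^j_nf_n,\qquad j=0,1,\ldots
\end{equation}
For a function $f$ this equals $2\pi\int C^j(\phi+\pi)f\,\mathrm d\phi$, a positive multiple of $\int(1-x)^jf\,\mathrm d\phi$. Note that $M_1[f]=f_0-f_1$. Equation \eqref{death}, an integration by parts and a beta integral give, in turn,
\begin{align}
M_j[\mathcal Af]&=Dj^2\left(M_{j-1}[f]-M_j[f]\right),\label{MA}\\
M_j[\mathcal Bf]&=\frac{j(2j+1)}{j+1}M_{j+1}[f]-2jM_j[f],\label{MB}\\
M_j[C^k]&=\binom{j+k}{k}^{-1}.\label{MC}
\end{align}
These structures are known in population genetics, since $z$ performs a Wright-Fisher diffusion with selection. There the birth-death expansion is due to Barbour, Ethier and Griffiths \cite{BEG00}, and Eqs.~\eqref{MA} and \eqref{MB} express the duality with the ancestral selection graph \cite{KN97}.

From Eqs.~\eqref{birth} and \eqref{MC} we get $M_j[\mathcal BC^k]=-b_{jk}$, where
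\begin{equation}
b_{jk}=\frac{j}{j+1}\,(2k+1)\binom{j+k+1}{k}^{-1}.
\label{b}
\end{equation}
For $j\ge1$,
\[
\frac{b_{j,k+1}}{b_{jk}}=\frac{(2k+3)(k+1)}{(2k+1)(j+k+2)}\le1 .
\]
Hence $0\le b_{jk}\le b_{j0}<1$, and $-1\le M_j[\mathcal B\rho]\le0$ for admissible $\rho$.

Now let $\rho$ be an admissible solution, and let $f(t)$, $t_0\le t\le T$, be an even trial sequence with continuously differentiable entries. We require $f_0=1$, $f_1\ge0$ and $\sup_{j,t}|M_j[f]|<\infty$, but $f$ need not be a probability distribution. Its residual is
\begin{equation}
R=\dot f-\mathcal Af-Kf_1\mathcal Bf .
\end{equation}

\emph{Comparison principle. Suppose that, for all $j$, $M_j[f-\rho]\le0$ at $t_0$ and $M_j[R]\le0$ on $[t_0,T]$. Then $r\le f_1$ on $[t_0,T]$. If both hypotheses are reversed, then $r\ge f_1$.}

For the proof put $w_j=\pm M_j[f-\rho]$, with the upper sign in the first case. Then $w_0=0$ and $w_1=\pm(r-f_1)$. We apply $M_j$ to
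\[
\partial_t(f-\rho)=(\mathcal A+Kf_1\mathcal B)(f-\rho)+K(f_1-r)\mathcal B\rho+R
\]
and obtain $\dot w_j\le(Lw)_j+Kw_1^+$. Here $w_1^+=\max(w_1,0)$, and $L$ is the tridiagonal matrix that represents $\mathcal A+Kf_1\mathcal B$ through Eqs.~\eqref{MA} and \eqref{MB}. Its off-diagonal entries are nonnegative and its row sums are nonpositive. It maps the vector $(j+1)_j$ to one with entries at most $Kf_1j$.

Choose $c>K\max_tf_1$ and $\eta>0$. Then
\[
v_j=w_j-K\int_{t_0}^tw_1^+\,\mathrm dt'-\eta(j+1)\mathrm e^{ct}
\]
satisfies $\dot v_j<(Lv)_j$. All $v_j$ are negative at $t_0$, and those with large $j$ are negative throughout. At the first time at which some $v_j$ vanishes we would have $\dot v_j\ge0\ge(Lv)_j$, a contradiction. Letting $\eta\to0$ gives $w_1^+\le K\int_{t_0}^tw_1^+\,\mathrm dt'$. By Gronwall's inequality $w_1\le0$, as claimed.

\section{Closure scheme}
The equations for the first $d$ Fourier modes involve only one further mode. We fix it by requiring admissibility:
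\begin{equation}
\begin{aligned}
\dot\nu_n&=\frac{Kn\nu_1}{2}(\nu_{n-1}-\nu_{n+1})-Dn^2\nu_n,\\
\nu_{d+1}&=\Phi_d(\nu_1,\ldots,\nu_d),
\end{aligned}
\label{reduced}
\end{equation}
for $n=1,\ldots,d$, with $\nu_0=1$ and $\nu_n(0)=\rho_n(0)$. Here $\Phi_d$ is the smallest $(d+1)$th coefficient among all admissible distributions with the given first $d$ coefficients. It is the value of a linear program in the weights $p_k$, and does not depend on $K$ or $D$. Its domain is a compact convex set $\mathcal K_d\subset\mathbb R^d$.

We first check that Eqs.~\eqref{reduced} can be solved within $\mathcal K_d$. The functions $k\mapsto C^k_n$, $0\le n\le d$, are linearly independent, so they form a basis of the space
\begin{equation}
\left\{\frac{\Pi(k)}{(k+1)\cdots(k+d)}:\ \deg\Pi\le d\right\}.
\label{space}
\end{equation}
A nonzero element of this space has at most $d$ zeros in $\{0,1,\ldots,\infty\}$. At a boundary point of $\mathcal K_d$, a supporting hyperplane therefore confines the weights to at most $d$ values of $k$. The corresponding vectors $(C^k_0,\ldots,C^k_d)$ are linearly independent for the same reason, so the weights are unique. By compactness, $\Phi_d$ is continuous at such points. In the interior it is continuous because it is convex.

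At each point of $\mathcal K_d$, the vector field \eqref{reduced} is the initial velocity of the exact solution that starts from a minimizing distribution. That solution stays admissible, so the field is subtangent to $\mathcal K_d$. By Nagumo's theorem \cite{Nag42}, a continuous subtangent field on a compact set has, from every point, a solution that stays in the set for all $t\ge0$. Let $r^{(d)}=\nu_1$ for any such solution.

Our main result is the following. \emph{For every even $d\ge8$, every admissible initial distribution, and all $K$, $D$ and $t\ge0$,}
\begin{equation}
\left|r(t)-r^{(d)}(t)\right|\le\varepsilon\,r^{(d)}(t),\qquad\varepsilon=\frac{d+1}{2^{d-1}}.
\label{main}
\end{equation}
For example, $\varepsilon<0.7\%$ at $d=12$ and $\varepsilon<5\times10^{-5}$ at $d=20$.

The neglected modes need not be small, and at strong coupling they are close to one. The point is that they vary smoothly with $n$, while they enter $M_j$ with alternating signs. We exploit this with a cutoff of the kind used to accelerate alternating series, and then build trial sequences from it.

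\emph{The cutoff.} Let $d=2m$. By Eq.~\eqref{space} there is a unique even sequence $s$, with $s_n=0$ for $|n|>d$, such that
\begin{equation}
M_i[s]=\frac{\prod_{l=1}^m(1-i/l)}{\prod_{l=1}^d(1+i/l)},\qquad i=0,1,\ldots
\end{equation}
Put $V_i=M_i[s-C^\infty]=M_i[s]-\delta_{i0}$. Then $V_i=0$ for $i\le m$, which forces $s_n=1$ for $|n|\le m$. For $i>m$ we have $V_i=(-1)^m\binom{i-1}{m}/\binom{i+d}{d}$, and so
\begin{equation}
i(V_i-V_{i-1})=\frac{m(d+2-i)}{i-1}\,V_i .
\label{Vdiff}
\end{equation}
Hence $|V_i|$ is largest at $i=d+1$, where it equals
\begin{equation}
\omega=\binom dm\Big/\binom{2d+1}{d}<\frac{26}{35}\,2^{-d}.
\label{omega}
\end{equation}
The inequality holds because $2^d\omega=1792/2431$ at $d=8$, and the step $d\to d+2$ multiplies $2^d\omega$ by $(2d+2)(2d+6)/[(2d+3)(2d+5)]<1$. Moreover,
\begin{equation}
i\,|V_i-V_{i-1}|\le m\omega\qquad\text{for all }i\ge1 .
\label{Vbound}
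\end{equation}
For $i\ge m+2$ this follows from Eq.~\eqref{Vdiff}, since $|d+2-i|\le i-1$. For $i=m+1$ the left side equals $|V_{m+2}|(3m+2)/(m+2)\le3\omega$.

\emph{The cutoff error.} Products of sequences are taken entrywise. By Eq.~\eqref{death}, $C^j_n=\prod_{l>j}(1-n^2/l^2)$, and
\[
\Big(1-\frac{n^2}{l^2}\Big)C^i_n=\Big(1-\frac{i^2}{l^2}\Big)C^i_n+\frac{i^2}{l^2}\,C^{i-1}_n .
\]
For $k\le j$ we apply these factors to $C^k$ one at a time. Each step forms a convex combination, so $C^jC^k=\sum_i\pi^{jk}_iC^i$ with probabilities $\pi^{jk}_i$ on $i\le\min(j,k)$. The error
\[
e_{jk}=M_j[sC^k-C^k]=\sum_i\pi^{jk}_iV_i
\]
is thus symmetric in $j,k$ and vanishes if $\min(j,k)\le m$. Using Eq.~\eqref{death} twice, we also find
\[
e_{j,k+1}-e_{jk}=\sum_{i\le k+1}\pi^{j,k+1}_i\frac{i^2(V_i-V_{i-1})}{(k+1)^2}.
\]
With Eq.~\eqref{Vbound} we conclude that
\begin{equation}
|e_{jk}|\le\omega,\qquad|e_{j,k+1}-e_{jk}|\le\frac{m\omega}{k+1}.
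\label{ebound}
\end{equation}

\emph{The trial sequences.} Let $\nu(t)$ be an admissible distribution with the coefficients $\nu_1(t),\ldots,\nu_{d+1}(t)$. Take
\begin{equation}
f=C^0+\Lambda(s\nu-C^0),\qquad\Lambda=1\pm\varepsilon .
\end{equation}
This involves only the first $d$ modes, so $M_j[f]$ is bounded, and $f_1=\Lambda r^{(d)}$. Since $\mathcal A$ commutes with multiplication by $s$, the noise drops out of the residual:
\[
R=K\Lambda r^{(d)}\left[s\,\mathcal B\nu-\Lambda\mathcal B(s\nu)+(\Lambda-1)\mathcal BC^0\right].
\]
The bracket is affine in $\nu$. It therefore suffices to evaluate $M_j$ on it for $\nu=C^k$ with finite $k$, the case $k=\infty$ being a limit. By Eqs.~\eqref{birth} and \eqref{MB} the value is
\begin{equation}
\mp\varepsilon\,(b_{j0}-b_{jk})+\alpha-\Lambda\beta,
\label{value}
\end{equation}
where
\begin{align*}
\alpha&=(2k+1)(e_{j,k+1}-e_{jk}),\\
\beta&=2j(e_{j+1,k}-e_{jk})-\frac{j}{j+1}\,e_{j+1,k}.
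\end{align*}
If $\min(j,k)<m$, then $\alpha=\beta=0$. Otherwise $j,k\ge4$, and Eq.~\eqref{b} gives
\[
b_{j0}-b_{jk}\ge\frac45\Big(1-\frac9{126}\Big)=\frac{26}{35}.
\]
By Eq.~\eqref{ebound}, $|\alpha|\le d\omega$ and $|\beta|\le(d+1)\omega$. Since $\varepsilon(d+1)<1$ for $d\ge8$, Eq.~\eqref{omega} yields
\[
|\alpha-\Lambda\beta|\le(2d+2)\,\omega<\frac{26}{35}\,\varepsilon .
\]
So the first term fixes the sign of \eqref{value}, and $\pm M_j[R]\le0$.

At $t=0$ we have $s\nu=s\rho$. With the weights $p_k$ of the initial distribution,
\[
M_j[f-\rho]=\sum_kp_k\left\{\Lambda e_{jk}\mp\varepsilon\left(1-M_j[C^k]\right)\right\}.
\]
Whenever $e_{jk}\ne0$, we have $M_j[C^k]\le1/2$ and $\Lambda|e_{jk}|\le2\omega<\varepsilon/2$. Hence $\pm M_j[f-\rho]\le0$ initially. The comparison principle now gives $(1-\varepsilon)r^{(d)}\le r\le(1+\varepsilon)r^{(d)}$, which proves Eq.~\eqref{main}.

The estimate did not use that $\Phi_d$ is a minimum. It holds for every rule that keeps $\nu_1,\ldots,\nu_{d+1}$ equal to the coefficients of some admissible distribution.

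\section{Time-dependent solutions in closed form}
With two modes the dynamics can be integrated explicitly. Let $r(0)>0$ and define
\begin{equation}
X=\frac1{r^2},\qquad Q=\frac{\rho_2}{r^2},\qquad\Delta=\frac{\rho_2^2-r\rho_3}{r^2}.
\end{equation}
With $\lambda=K-K_c$ and $\mu=K+2D$, the first two mode equations become, exactly,
\begin{equation}
\dot X=-\lambda X+KQ,\qquad\dot Q=-\mu Q+K(1+\Delta).
\label{linear}
\end{equation}
All higher modes act through the forcing $\Delta$ of a linear system. Let $G(t)=(\mathrm e^{-\lambda t}-\mathrm e^{-\mu t})/(\mu-\lambda)\ge0$. Then
\begin{equation}
\begin{aligned}
X(t)={}&X(0)\,\mathrm e^{-\lambda t}+KQ(0)\,G(t)\\
&+K^2\int_0^tG(t-t')\left[1+\Delta(t')\right]\mathrm dt' .
\end{aligned}
\label{exactX}
\end{equation}
We denote the solution with $\Delta=0$ by a bar. It reads
\begin{equation}
\begin{aligned}
\bar r(t)=\bigg[&\frac{\mathrm e^{-\lambda t}}{r(0)^2}+\frac{K^2}{\mu}\,\frac{1-\mathrm e^{-\lambda t}}{\lambda}\\
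&+K\Big(Q(0)-\frac K\mu\Big)G(t)\bigg]^{-1/2},
\end{aligned}
\label{closed}
\end{equation}
with limits understood at $\lambda=0$ and $\lambda=\mu$. For Gaussian initial data, $Q(0)=r(0)^2$.

For admissible $\rho$ the forcing is bounded by absolute constants. Consider the probabilities $p_kC^k_1/r$ on $k\ge1$. With respect to them, $\rho_2/r$ is the mean of $(k-1)/(k+2)$, and $\rho_3/r$ is the mean of $(k-1)(k-2)/[(k+2)(k+3)]$. Jensen's inequality gives
\begin{equation}
\Delta\le\max_{k\ge1}\frac{(k-1)(2k+1)}{(k+2)^2(k+3)}=\frac{65}{576}.
\end{equation}
Indeed, $65$ times the denominator minus $576$ times the numerator equals $(k-6)(65k^2-307k-226)$, which is nonnegative at all positive integers. In the other direction, $0\le\rho_3\le\rho_2\le r$ implies $\Delta\ge-1/4$. All terms in Eq.~\eqref{exactX} are nonnegative, so $3/4\le X/\bar X\le641/576$. Thus every admissible solution satisfies
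\begin{equation}
\frac{24}{\sqrt{641}}\,\bar r(t)\le r(t)\le\frac2{\sqrt3}\,\bar r(t).
\label{general}
\end{equation}

\emph{If the initial density has log-concave coefficients, then for all $K$, $D$ and $t\ge0$,}
\begin{equation}
0.947\,\bar r(t)<r(t)\le\bar r(t).
\label{sharp}
\end{equation}
This covers Gaussian, Cauchy and von Mises initial data. The lower bound is contained in Eq.~\eqref{general}.

For the upper bound we need a sign rule. Let $\ell\in\{2,3\}$. We say that an even integrable function $F$ has \emph{type} $\ell$ if it is orthogonal to all polynomials in $x$ of degree less than $\ell$, and $F\prod_{i=1}^\ell(x-x_i)\ge0$ for some distinct $x_i\in(-1,1)$. Such a function satisfies
\begin{equation}
(-1)^\ell M_j[F]\ge0\qquad\text{for all }j.
\label{sign}
\end{equation}
To see this, subtract from $(1-x)^j$ its interpolation polynomial at the $x_i$, which does not change the integral against $F$. The remainder is $\prod_i(x-x_i)/\ell!$ times an intermediate value of the $\ell$th derivative of $(1-x)^j$. That value is zero or has the sign $(-1)^\ell$. We use two kinds of functions of type $\ell$.

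(i) The first is $F=\mathrm{Re}[\zeta^\ell/(1-\zeta)^\sigma]$, where $\zeta=q\mathrm e^{i\phi}$, $0<q<1$ and $\sigma\in\{2,3\}$. It contains no harmonics below $\ell$. It equals $|1-\zeta|^{-2\sigma}$ times $\mathrm{Re}[\zeta^\ell(1-\zeta^*)^\sigma]$, and the latter is a polynomial in $x$ of degree $\ell$ with positive leading coefficient. This is therefore an orthogonal polynomial for a positive weight, and it has $\ell$ simple zeros in $(-1,1)$.

(ii) The second is $F=f-\rho$, where $\rho=\sum a_kz^k$ has log-concave coefficients, $f=\sum\tilde a_kz^k$ has positive geometric coefficients for $k\ge\ell-2$, and $f_n=\rho_n$ for $|n|<\ell$. Since $\ln(a_k/\tilde a_k)$ is concave for $k\ge\ell-2$, the signs of $\tilde a_k-a_k$ there follow the pattern $+,-,+$ or a part of it. The whole sequence thus has at most $\ell$ sign changes. If it has $\ell$, its first nonzero term has the sign $(-1)^\ell$. Unless $F=0$, orthogonality forces $F$ to change sign at least $\ell$ times in $0<z<1$. Descartes' rule for power series \cite{PS76} bounds the number of zeros by the number of sign changes of the coefficients. So there are exactly $\ell$ zeros, and $F$ has the sign $(-1)^\ell$ near $z=0$, as required.

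We can now prove $r\le\bar r$. Applying (ii) at $t=0$ with $\ell=2$ and $f=P_{r(0)}$ gives $M_2[f-\rho]=(r^2-\rho_2)/3\ge0$. So $0<Q(0)\le1$, and Eq.~\eqref{linear} keeps $0<\bar Q\le1$. Put $q=\bar Q\bar r$ and take the trial sequence
\begin{equation}
f_n=\bar r\,q^{|n|-1}\qquad(n\ne0).
\label{KJ}
\end{equation}
These moments have the form introduced by Kato and Jones \cite{KJ15}. For $q\le1$ we have $f=C^0+(P_q-C^0)/\bar Q$, with $P_1=C^\infty$, so $M_j[f]$ is bounded.

By construction $R_0=R_1=R_2=0$. For $n\ge2$, Eq.~\eqref{chain} shows that $R_n/f_n$ is a polynomial in $n$ of the form $Dn^2$ plus lower terms. Because $R_1=0$ and $f_0=1$, its value at $n=1$ is $-K(1/\bar Q-1)/2$. Hence, for $n\ge2$,
\begin{equation}
R_n=(n-2)\Big[D(n-1)+\frac K2\Big(\frac1{\bar Q}-1\Big)\Big]f_n .
\label{RKJ}
\end{equation}
For $q<1$ this is a nonnegative combination of the two functions (i) with $\ell=3$, so $M_j[R]\le0$. By continuity the same holds at $q=1$.

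Fix a time $T$. If $q(T)\ge1$, then $\bar r(T)\ge1\ge r(T)$. Otherwise let $t_0$ be the last earlier time with $q=1$, or $t_0=0$ if there is none. In the first case $M_j[f]=1-\bar r\le0\le M_j[\rho]$ at $t_0$ for $j\ge1$. In the second case $M_j[f-\rho]\le0$ at $t_0$ by (ii) with $\ell=3$. The comparison principle on $[t_0,T]$ completes the proof of Eq.~\eqref{sharp}.

The same method applies to the two standard one-mode closures,
\begin{equation}
\begin{aligned}
\dot r^g&=\tfrac12h^g\left[1-(r^g)^4\right]-Dr^g,\\
\dot r^c&=\tfrac12h^c\left[1-(r^c)^2\right]-Dr^c,
\end{aligned}
\label{onemode}
\end{equation}
with $h^g=Kr^g$ and $h^c=Kr^c$. The first is the Gaussian theory of Ref.~\cite{SSG13}, and the second is the Ott-Antonsen closure. \emph{For Gaussian initial data with $r^c(0)=r^g(0)=r(0)\in(0,1)$,}
\begin{equation}
r^c(t)\le r(t)\le r^g(t)\qquad\text{for all }t\ge0 .
\label{sandwich}
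\end{equation}

For the lower bound take $f=P_{r^c}$. Its residual is $R_n=Dn(n-1)(r^c)^n$ for $n\ge0$, a nonnegative multiple of (i) with $\ell=2$, $\sigma=3$. The initial difference is (ii) with $\ell=2$. By Eq.~\eqref{sign}, the reversed comparison principle applies.

For the upper bound take $f_n=(r^g)^{n^2}$, which equals $\rho_n$ initially. Let $\chi=D+\dot r^g/r^g\ge0$ and $u=\partial_x\ln f$. Then $R=\partial_\phi[(\chi u-h^g)f\sin\phi]$. Up to a positive factor, $M_j[R]$ for $j\ge1$ equals
\[
-\int(1-x)^{j-1}\,(\chi u-h^g)\,f\sin^2\phi\,\mathrm d\phi .
\]
This vanishes for $j=1$, because $R_1=0$. By Eq.~\eqref{jacobi}, $u$ decreases with $x$, and $(1-x)^{j-1}$ does not increase. Chebyshev's integral inequality for the weight $f\sin^2\phi$ gives $M_j[R]\le0$, and Eq.~\eqref{sandwich} follows.

\section{Discussion of scaling}
Let $D>0$ and $K>K_c$. For $t\to\infty$, Eq.~\eqref{sandwich} becomes $(1-K_c/K)^{1/2}\le r_\infty\le(1-K_c/K)^{1/4}$. It therefore extends the stationary bounds of Refs.~\cite{BGP10,MB16} to the whole evolution. Our solution \eqref{closed} tends to
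\begin{equation}
\bar r_\infty=\sqrt{1-(K_c/K)^2}.
\end{equation}
The stationary inequality $r_\infty\le\bar r_\infty$ is itself not new. It is equivalent to the Tur\'an inequality $I_1I_3\le I_2^2$ for modified Bessel functions (see Ref.~\cite{Bar12}).

By Eq.~\eqref{linear}, the exact stationary value obeys $r_\infty^2=\bar r_\infty^2/(1+\Delta)$. Since $|\Delta|\le\rho_2/r=Qr$ and $Q$ is bounded, $\bar r_\infty/r_\infty\to1$ as $K\downarrow K_c$. So Eq.~\eqref{closed} gives the square-root law with its exact prefactor. In the same limit $r^c_\infty/r_\infty\to1/\sqrt2$, while $r^g_\infty/r_\infty$ diverges like $(K-K_c)^{-1/4}$.

At $K=K_c$, Eq.~\eqref{general} gives $r\to0$, and hence $\Delta\to0$. Equation \eqref{exactX} then shows that both $r$ and $\bar r$ behave as $(Dt)^{-1/2}$ at long times. The Gaussian solution decays as $(4Dt)^{-1/4}$ instead.

The advantage of Eq.~\eqref{closed} is its uniform guarantee. In particular regimes other approximations are closer, such as the Gaussian and two-cumulant closures in strongly synchronized stationary states \cite{Gol18}. For Gaussian initial data one can use the tighter of Eqs.~\eqref{sharp} and \eqref{sandwich} at each instant, and Eq.~\eqref{main} supplies any higher accuracy.

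\section{Temporal fluctuations with quenched disorder}
Suppose that the natural frequencies follow a Lorentzian of half-width $\gamma$, independently of the initial phases. The frequency-averaged modes then obey Eq.~\eqref{fpe} with $(\mathcal Af)_n=-(Dn^2+\gamma|n|)f_n$, and $K_c=2(D+\gamma)$ \cite{Gol18}. We write
\[
|n|=\frac1{2\sqrt\pi}\int_0^\infty\left(1-\mathrm e^{-n^2\tau}\right)\tau^{-3/2}\,\mathrm d\tau .
\]
By Eq.~\eqref{death}, $\mathrm e^{-n^2\tau}C^k_n$ is a convex combination of $C^0_n,\ldots,C^k_n$, in which the lower terms have weight $O(\tau)$. It follows that
\begin{equation}
\mathcal AC^k=\sum_{i<k}\Gamma_{ki}\,(C^i-C^k),\qquad\Gamma_{ki}\ge0,
\end{equation}
and likewise $M_j[\mathcal Af]=\sum_{i<j}\Gamma_{ji}(M_i[f]-M_j[f])$.

The disorder thus only adds downward jumps, and the proofs of invariance and of the comparison principle carry over. Since $\mathcal A$ is still diagonal in $n$, Eq.~\eqref{main} holds with the same $\varepsilon$ for every $\gamma$. In Eqs.~\eqref{linear}, $\gamma$ enters only through $K_c$, while $\mu=K+2D$ is unchanged. The polynomial in Eq.~\eqref{RKJ} is also unchanged, because it is fixed by its quadratic term and its values at $n=1,2$. Hence Eqs.~\eqref{closed}, \eqref{general} and \eqref{sharp} remain valid, now with
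\begin{equation}
\bar r_\infty=\sqrt{\left(1-K_c/K\right)\left(1+2D/K\right)} .
\end{equation}
For $D=0$ and wrapped Cauchy initial data, Eq.~\eqref{closed} is the exact Ott-Antonsen solution.

\section{Complex networks}
In the degree-based mean-field description used in Ref.~\cite{SSG13}, the nodes of degree $k$ form a population with order parameter $r_k$. Each population obeys Eq.~\eqref{fpe} with $Kr$ replaced by
\begin{equation}
h_k=\sum_{k'}K_{kk'}r_{k'},\qquad K_{kk'}=\frac{Kkk'P(k')}{N\langle k\rangle},
\label{net}
\end{equation}
where $P(k)$ is the degree distribution. We allow any finite matrix $K_{kk'}\ge0$, and assume that every population starts from an admissible distribution.

The equations $\dot r_k=h_k(1-\rho_{2,k})/2-Dr_k$ keep all $r_k$ nonnegative, so every population stays admissible. In the comparison principle we use one trial sequence per population, with the fields \eqref{net} formed from the trial order parameters. The term $Kw_1^+$ is replaced by $K_*\max_kw_{1,k}^+$, where $K_*=\max_k\sum_{k'}K_{kk'}$, and Gronwall's inequality applies as before.

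A common factor $\Lambda$ in the trial sequences multiplies every field by $\Lambda$, so the expression \eqref{value} is unchanged. Therefore $d$ equations per population give every $r_k(t)$ with the relative error \eqref{main}, whatever the number of populations and the coupling matrix. The residual estimates behind Eq.~\eqref{sandwich} used only $h^g,h^c\ge0$. So for Gaussian initial data, Eqs.~\eqref{onemode} with the fields \eqref{net} enclose every $r_k(t)$ at all times. Both statements pass to the global order parameter, which is an average of the $r_k$ with nonnegative weights.

\section{Conclusion}
We have shown that a relative accuracy $\varepsilon$ in the order parameter of the stochastic Kuramoto model requires only about $\log_2(1/\varepsilon)$ differential equations. This number does not grow with time, near the critical point, or as the noise vanishes. It is also unaffected by Lorentzian disorder, and it applies per population in networks. Two equations already give an explicit solution with the correct critical behavior, and for the standard initial distributions the exact order parameter lies less than $5.3\%$ below it.

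The results concern the limit $N\to\infty$ and admissible initial distributions, which are symmetric and unimodal. The closure $\Phi_d$ is defined by a linear program rather than by a formula. It remains open whether an elementary closure achieves the same uniform rate, and what survives for asymmetric distributions or phase-shifted coupling.

\end{document}
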